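\documentclass[amssymb,aps,pra,onecolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Pure giant vortices and re-entrant vortex lines in rotating bubble Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fast-rotation ground state of a three-dimensional bubble condensate within Gross--Pitaevskii theory. As the rotation frequency approaches the trap frequency, the shell always becomes a ring in the lowest Landau level. Whether this ring contains vortices depends on the single number $Na_s/r_0$, formed from the atom number, scattering length and shell radius. There is a sharp threshold, which lies between $1.57$ and $2.73$. Below it every ground state is exactly an axisymmetric giant vortex. Above it the number of vortex lines in the ring diverges. Large shells above the threshold form a pure giant vortex at intermediate rotation and lose it again at faster rotation. We also prove that, at fixed chemical potential, the vortices of the two hemispheres are exactly aligned at every rotation rate.
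\end{abstract}
\maketitle

Radio-frequency dressing can confine ultracold atoms to a closed shell \cite{Zobay}. Such bubbles have been produced in orbit \cite{Carollo}, shell condensates have been made from mixtures \cite{Jia}, and a superfluid in a shell trap has been spun into a ring \cite{Guo}. Slow rotation of a bubble stabilises a vortex--antivortex pair at the poles \cite{Padavic}. On a sphere there are also rotating solutions with one ring of vortices in each hemisphere, and the two rings can be aligned or skewed \cite{Gelantalis}.

White \cite{White} computed ground states of a three-dimensional bubble at rotation rates up to $0.54$ of the trap frequency. The simulations show aligned lattices, then vortex lines crossing the equatorial plane, and finally a torus with a multiply charged core and a ring of single vortices. By analogy with quartic traps, White suggested that faster rotation may leave only the multiply charged core, and that the lowest Landau level (LLL) may be out of reach. A giant vortex is also the fast-rotation outcome quoted in the review \cite{Dubessy}.

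That expectation comes from planar traps steeper than harmonic \cite{Fischer,Fetter}. For these, the bulk is proved to be free of vortices at large enough speed \cite{CPRY,Dimonte}. Those theorems do not give rotational symmetry of the ground state, which Ref.~\cite{CPRY} states to be broken in its regime. A harmonic plus Gaussian trap instead keeps a vortex lattice in a widening annulus \cite{Mason}. Annuli \cite{Rougerie} and straight channels \cite{Sinha,Matveenko,ABL} have been studied in models projected onto the LLL. For the channel, Sinha and Shlyapnikov \cite{Sinha} found a roton instability of the vortex-free state, and Matveenko {\it et al.}~\cite{Matveenko} computed a sequence of states with vortex rows. Their channel functional plays a central part below.

In this article we treat the full three-dimensional model of Ref.~\cite{White}, with no projection or Thomas--Fermi approximation. We first prove the alignment of the hemispheres (Theorem 1). We then show that large shells have a pure giant vortex as their exact ground state \emph{below} an explicit rotation rate (Theorem 2). Our main result, Theorem 3, settles both suggestions of Ref.~\cite{White} at the centrifugal limit. The LLL is always reached, and the giant vortex survives only for weak coupling. The parameters of Ref.~\cite{White} exceed the threshold by a factor of more than $25$.

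We consider $N$ atoms of mass $M$ and scattering length $a_s>0$ in the potential $V=M\omega_r^2(r-r_0)^2/2$, rotating about the $z$ axis with frequency $0<\Omega<\omega_r$. A ground state minimises
\begin{equation}
\int \psi^*\Big(-\frac{\hbar^2\nabla^2}{2M}+V-\Omega L_z+\frac{2\pi\hbar^2Na_s}{M}|\psi|^2\Big)\psi\,\dd^3r
\label{GP}
\end{equation}
subject to $\int|\psi|^2\dd^3r=1$. Let $(s,\theta,z)$ be cylindrical coordinates, and put $w=\Omega/\omega_r$ and $\lambda=Na_s/r_0$. Since $s^2=r^2-z^2$, the trap and centrifugal potentials combine exactly into
\begin{equation}
V-\tfrac12M\Omega^2s^2=\tfrac12M\Omega^2z^2+\tfrac12M(\omega_r^2-\Omega^2)\Big(r-\frac{r_0}{1-w^2}\Big)^2+\text{const}.
\label{square}
\end{equation}
We measure lengths in units of $b=\sqrt{\hbar/2M\Omega}$ and define
\begin{equation}
R=\frac1\epsilon=\frac{r_0}{(1-w^2)b},\qquad \eta=\frac{1-w^2}{4w^2},\qquad \gamma=8w^2\lambda,\qquad \beta=\frac{\gamma}{2\sqrt2\,\pi}.
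\end{equation}
We unroll the ring by setting $x=R\theta$, $y=s-R$ and $\Psi=\sqrt{2\pi s}\,\psi$. Norms refer to $\dd\nu=\dd x\,\dd y\,\dd z/2\pi R$, so they average over $x$ and integrate over $y$ and $z$. A function of $x$ alone is only averaged. Then $\|\Psi\|=1$, and (\ref{GP}) equals a constant plus $\hbar\Omega\eta\,\E$, where
\begin{equation}
\E[\Psi]=\eta^{-1}\langle\Psi,K\Psi\rangle+\int\Big[(r-R)^2|\Psi|^2+\gamma\frac Rs|\Psi|^4\Big]\dd\nu .
\label{energy}
\end{equation}
On angular momentum $m$ the operator $K$ acts as
\begin{equation}
K_m=-\partial_y^2-\partial_z^2+W_m-\frac1{4s^2}+\frac{z^2}4-\frac32,\qquad W_m=\Big(\frac ms-\frac s2\Big)^2 .
\end{equation}
It is a Landau Hamiltonian plus an axial oscillator, with spectrum $0,1,2,\dots$. Its kernel, which we call the LLL, is spanned by $\zeta_me^{im\theta}$ with $m\ge0$, where $\zeta_m\propto s^{m+1/2}e^{-r^2/4}$ is normalised. A ground state solves
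\begin{equation}
\big[\eta^{-1}K+(r-R)^2+2\gamma(R/s)|\Psi|^2\big]\Psi=\mu\Psi,\qquad 0\le\mu\le2\E[\Psi].
\label{EL}
\end{equation}
Throughout, $c$ and $C$ are positive constants independent of $R$.

We begin with the relation between the two hemispheres.

\medskip\noindent{\bf Theorem 1.} {\it For all parameters, every minimiser of $\E[\Psi]-\mu\|\Psi\|^2$ at fixed $\mu$ is even in $z$. At fixed $N$, every ground state with $2\eta\E<1$ is even in $z$.}

\smallskip\noindent{\it Proof.} The first part uses the reflection method of Lopes \cite{Lopes}. Let $\psi_\pm$ be the even extensions of the upper and lower halves of a minimiser $\psi$. Their grand-canonical energies average to that of $\psi$, so both are minimisers and solve the same equation as $\psi$. The difference $v=\psi-\psi_+$ vanishes for $z>0$ and locally obeys $|\nabla^2v|\le C(|v|+|\nabla v|)$. Unique continuation gives $v=0$.

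For the second part let $v=\Psi(z)-\Psi(-z)$. Subtract the reflection of Eq.~(\ref{EL}) from Eq.~(\ref{EL}) and take the real scalar product with $v$. The cubic term contributes a nonnegative amount, by convexity of $|\Psi|^4$. Since $K\ge1$ on odd functions, $(\eta^{-1}-\mu)\|v\|^2\le0$, and so $v=0$. \hfill$\square$

\medskip
Skewed configurations are therefore never ground states at fixed chemical potential.

We next turn to giant vortices. Let $f_\ell(y,z)>0$ minimise $\E$ among normalised states $f(y,z)e^{i\ell\theta}$, with energy $\E_\ell$ and chemical potential $\mu_\ell$. We call $f_\ell e^{i\ell\theta}$, times any constant phase, a \emph{pure giant vortex}. It has no zeros off the axis.

We shall take $R\to\infty$ with $\eta$ and $\gamma$ bounded, choose $\ell=R^2/2+O(1)$, and write $f=f_\ell$. The trial state $\zeta_\ell$ gives $\mu_\ell\le C$, hence $K_\ell f\le Cf$ pointwise. Thus $f$ is bounded on fixed discs about $y=z=0$. Outside a large fixed disc the right side of
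\begin{equation}
f\le C(s/R)^3\exp\big(-\sqrt{y^2+z^2}\big)
\label{decay}
\end{equation}
is a supersolution, so (\ref{decay}) holds everywhere by comparison. This bound lets us expand in $y/R$ and $z/R$ under integrals containing $f$.

Define $U=(r-R)^2+2\gamma(R/s)f^2-\mu_\ell$ and $h=\eta^{-1}K+U$. Completing a square, as in the splitting of Ref.~\cite{LM}, gives for any ground state
\begin{equation}
0\ge\E[\Psi]-\E_\ell=\langle\Psi,h\Psi\rangle+\gamma\int\frac Rs\big(|\Psi|^2-f^2\big)^2\dd\nu .
\label{split}
\end{equation}
Let $\tau_m$ be the lowest eigenvalue of $h_m=\eta^{-1}K_m+U$, and $g_m>0$ its normalised eigenfunction. In particular $\tau_\ell=0$ and $g_\ell=f$. With the wave number $k=(m-\ell)/R$,
\begin{equation}
K_m=K_\ell+kB+k^2R^2/s^2,\qquad B=R(2\ell-s^2)/s^2 .
\label{family}
\end{equation}
We have $R^2/s^2+y^2\le C(1+W_\ell)$, $|B|\le R^2/s^2+W_\ell$ and $(r-R)^2\le y^2+z^2$. So $B$, $R^2/s^2$ and $U$ are bounded as quadratic forms by $C(K_\ell+2)$. Analytic perturbation theory \cite{Kato} therefore applies uniformly in $R$, with $k$ treated as a complex variable.

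The following criterion turns energy estimates into exact symmetry.

\medskip\noindent{\bf Lemma 1.} {\it Consider ground states $\Psi$ as $R\to\infty$. Suppose that for each $\ell=R^2/2+O(1)$ there is a periodic function $u=u_\ell(x)$ with $\|u\|\le1$ and
\begin{equation}
\Sigma_\ell\equiv\|u'\|^2+\big\||u|-1\big\|^2+\|e^{-i\ell\theta}\Psi-uf_\ell\|^2\le C\epsilon|J|,\qquad J=\langle u,-iu'\rangle .
\label{criterion}
\end{equation}
Then for large $R$ the state $\Psi$ is a pure giant vortex of winding $R^2/2+O(1)$.}

\smallskip\noindent{\it Proof.} Since $|J|\le\|u'\|$, we have $\Sigma_\ell\le C\epsilon^2$. The Sobolev inequality on the ring reads $\sup|v|^2\le CR(\|v\|^2+\|v'\|^2)$. It shows that $|u_\ell|\to1$ uniformly. For $\ell=\lfloor R^2/2\rfloor$, the winding number $d$ of $u_\ell$ obeys $|d|\le CR\|u_\ell'\|\le C$. The hypothesis thus also applies to $\ell'=\ell+d$.

Put $v=u_{\ell'}-\langle f_{\ell'},f_\ell\rangle e^{-id\theta}u_\ell$. Projecting the two approximations of $\Psi$ onto $f_{\ell'}$ gives $\|v\|\le C\epsilon$. Also $\|v'\|\le C\epsilon$, so $v\to0$ uniformly and $u_{\ell'}$ has winding number zero. Hence $u_{\ell'}=\varrho e^{i\Theta}$ with $\Theta$ periodic. Its current is $J=\langle\varrho^2-1,\Theta'\rangle$, so $|J|\le C\Sigma_{\ell'}$. Now (\ref{criterion}) gives $\Sigma_{\ell'}\le C\epsilon\Sigma_{\ell'}$, which forces $\Sigma_{\ell'}=0$. \hfill$\square$

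\medskip
We apply it first to shells that are large compared with $a_{\rm osc}=\sqrt{\hbar/M\omega_r}$.

\medskip\noindent{\bf Theorem 2.} {\it Fix $\lambda>0$ and $0<w<1$ with $w\le\frac14\lambda^{-1/3}$. If $r_0/a_{\rm osc}$ is large enough, every ground state is a pure giant vortex of winding $R^2/2+O(1)$.}

\smallskip\noindent{\it Proof.} Here $R\to\infty$ at fixed $\eta$ and $\gamma$. Put $\kappa=\sqrt{1+\eta}$ and $\Gamma=\eta\gamma$. By (\ref{decay}) and elliptic regularity, $f$ converges uniformly along subsequences to a positive normalised solution of
\[
HF=0,\qquad H=-\partial_y^2-\partial_z^2+\kappa^2y^2+z^2/4+2\Gamma F^2-\bar\mu .
\]
By the square in (\ref{split}), such a solution is the unique positive minimiser of $\int[|\nabla F|^2+(\kappa^2y^2+z^2/4)F^2+\Gamma F^4]$. So the whole family converges, and $F$ is even in $y$ and in $z$. Call the minimum $E$, and let $F_0=F(0,0)$.

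{\it The profile.} For $\sigma\ge0$ let $v_\sigma=-\partial_yF-\sigma yF$. Differentiating $HF=0$ and using $H(yF)=-2\partial_yF$ gives
\begin{equation}
(H+4\Gamma F^2+2\sigma)v_\sigma=2(\kappa^2-\sigma^2-2\sigma\Gamma F^2)\,yF .
\label{maxp}
\end{equation}
The operator on the left is positive definite, and $v_\sigma=0$ at $y=0$. So if the right side has a fixed sign on $y>0$, then $v_\sigma$ has that sign there. The same holds in $z$, with $\kappa$ replaced by $1/2$. The choice $\sigma=0$ shows that $F\le F_0$. The choice $\sigma=\kappa$ gives $F\ge F_0e^{-\kappa y^2/2-z^2/4}$, and normalisation then yields $F_0^2\le\sqrt{\kappa/2}/\pi$.

We claim that $2\gamma F_0^2<1$. For $w\ge1/8$, the last bound and $\lambda w^3\le1/64$ give
\[
2\gamma F_0^2\le\frac{(1+3w^2)^{1/4}}{8\pi w^{3/2}}<0.92 .
\]
For $w\le1/8$, take the trial function $\exp[-\kappa^2y^2/(2\kappa+2t)-z^2/(4+8t)]$ with $t>0$. It gives $E\le E_0+t+\Gamma\kappa/(4\pi t)$, where $E_0=\kappa+1/2$ is the oscillator energy. Hence $E\le E_0+\sqrt{\Gamma\kappa/\pi}$. At the maximum of $F$ the equation gives $2\Gamma F_0^2\le\bar\mu\le2E-E_0$. Therefore
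\[
2\gamma F_0^2\le\frac{\kappa+1/2}{\eta}+\bigg[\frac{64\lambda w^3\sqrt{1+3w^2}}{\pi(1-w^2)}\bigg]^{1/2}<0.30+0.58 ,
\]
which proves the claim.

{\it The straight ring.} By the claim, the right side of (\ref{maxp}) is nonnegative on $y>0$ for some $\sigma>1$. For this $\sigma$ we have $v_\sigma\ge0$ there, so $0\le\int_y^\infty y'F^2\dd y'\le F^2/2\sigma$ for all $y$ and $z$. We now integrate by parts, as in Refs.~\cite{CPRY,Dimonte}. Since $\langle v,Hv\rangle=\int F^2|\nabla(v/F)|^2$, any $v$ obeys
\[
|\langle v,yv\rangle|\le\sigma^{-1}\|v\|\langle v,Hv\rangle^{1/2}.
\]
Consequently
\begin{equation}
H-2ky+k^2\ge(1-\sigma^{-2})k^2 .
\label{stiff}
\end{equation}

{\it The curved ring.} For bounded real $k$, the potential of $\eta h_m$ converges locally uniformly to that of $H-2ky+k^2$ and is uniformly confining. The eigenvalues therefore converge. The lowest eigenvalue is analytic and bounded in a fixed disc about $k=0$, so its derivatives converge too, by Vitali's theorem. From (\ref{stiff}) we obtain $k_0>0$ such that
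\[
\eta\tau_m\ge k\langle f,Bf\rangle+ck^2\qquad(|k|\le k_0).
\]
All remaining eigenvalues of $h$ are at least $c$. For bounded $k$ this follows from the convergence. For large $|k|$ it holds because $W_m+\eta(r-R)^2+z^2/4$ is large everywhere.

Multiplying the equation for $f$ by $\partial_yf$ and integrating gives the force balance $2(1+\eta)\langle f,yf\rangle=O(\epsilon)$. So $\langle f,Bf\rangle=-2\langle f,yf\rangle+O(\epsilon)=O(\epsilon)$.

Write $e^{-i\ell\theta}\Psi=\sum_{|k|\le k_0}a_ke^{ikx}g_m+\chi$, with $\chi$ orthogonal to these modes, and put $u=\sum a_ke^{ikx}$. Equation (\ref{split}) gives
\[
\|u'\|^2+\|\chi\|^2+\int(R/s)(|\Psi|^2-f^2)^2\dd\nu\le C\epsilon|J| .
\]
Since $\|g_m-f\|\le C|k|$, the same bound holds for $\|e^{-i\ell\theta}\Psi-uf\|^2$. On the disc $y^2+z^2\le1$ we have $f\ge c$ and
\begin{equation}
\big||u|-1\big|f\le\big||\Psi|^2-f^2\big|/f+|e^{-i\ell\theta}\Psi-uf| .
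\label{modulus}
\end{equation}
This establishes (\ref{criterion}), and Lemma 1 applies. \hfill$\square$

\medskip
The last regime is the centrifugal limit $w\to1$, at fixed trap and atom number. Now $R\to\infty$, while $\eta R$ tends to a positive constant. The radial confinement and the line density vanish at the same rate, so their ratio $\beta$ stays finite and tends to $2\sqrt2\lambda/\pi$. The orbitals $\zeta_m$ straighten into
\[
\varphi_k=(2\pi^2)^{-1/4}e^{-(y-k)^2/2-z^2/4}.
\]
For a finite sum $\Phi=\sum a_ke^{ikx}\varphi_k$ with commensurate wave numbers, let $G(p)=e^{-p^2/2}$ and
\[
n=\sum|a_k|^2,\qquad T=\sum k^2|a_k|^2,\qquad Q=\!\!\sum_{k_1+k_2=k_3+k_4}\!\!a_{k_1}a_{k_2}a_{k_3}^*a_{k_4}^*\,G(k_1-k_3)G(k_1-k_4).
\]
Gaussian integration shows that $\int(y^2|\Phi|^2+\gamma|\Phi|^4)\dd y\,\dd z$ has mean value $n/2+T+\beta Q$. This is the channel functional of Refs.~\cite{Sinha,Matveenko}. Taking the infimum over all such sums, we define the pure numbers
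\begin{equation}
\beta_*=\inf_{Q<n^2}\frac{nT}{n^2-Q},\qquad \lambda_*=\frac{\pi\beta_*}{2\sqrt2}.
\label{betastar}
\end{equation}

\medskip\noindent{\bf Theorem 3.} {\it The threshold obeys $1.57<\lambda_*<2.73$. Fix the trap, $N$ and $a_s$. For $w$ sufficiently close to $1$, every ground state has the following properties.

(a) The fraction of atoms outside the LLL is at most $\eta[\frac12+\beta+o(1)]=O(1-w)$. The moments $\langle y^2\rangle$ and $\langle z^2\rangle$ stay bounded, and the state is even in $z$.

(b) If $\lambda<\lambda_*$, the state is a pure giant vortex of winding $R^2/2+O(1)$.

(c) If $\lambda>\lambda_*$, at least $cR\propto(1-w)^{-1}$ vortex lines cross the ring. Precisely, for each fixed $Z$ there are $c,Y>0$ such that the region $|y|\le Y$, $|z|\le Z$ contains at least $cR$ disjoint vertical tubes of height $2Z$. On the wall of each tube $\psi$ is nonzero and its phase has positive winding.}

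\smallskip\noindent{\it Proof of the bounds on $\lambda_*$.} Take $a_0=1$ and $a_{\pm k}=it$, and let $t\to0$. The ratio in (\ref{betastar}) tends to $k^2/\{2[1-G(k)]^2\}$, which is the roton condition of Ref.~\cite{Sinha}. At $k^2=5/2$ it gives $\beta_*<2.456$.

For the lower bound we add to the interaction a kernel that vanishes by Bose symmetry, as odd pseudopotentials do \cite{Haldane}. Let $j(p)=(2/e)(1-p^2/5)e^{-p^2/10}$. This function is positive definite, being a positive multiple of $-\partial_p^2e^{-p^2/10}$. Also $j\le G$, because $2-2p^2/5\le e^{1-2p^2/5}$. Exchanging $k_3$ and $k_4$ in $Q$ exchanges $p=k_1-k_3$ and $p'=k_1-k_4$. We may therefore replace $G(p)G(p')$ by
\[
P(p,p')=j(p)G(p')+G(p)\,[G(p')-j(p')],
\]
which has the same symmetric part. At fixed $p'$ the sum is a quadratic form in the products $a_ka^*_{k-p'}$, with a kernel that is positive definite in $p$. Dropping all terms with $p'\ne0$ leaves $Q\ge\sum|a_k|^2|a_{k'}|^2P(k-k',0)$.

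The function $P(p,0)$ is even and positive definite, with $P(0,0)=1$ and $-\partial_p^2P(0,0)=\delta\equiv1-4/(5e)$. Hence $P(p,0)\ge1-\delta p^2/2$, which gives $Q\ge n^2-\delta nT$. Thus $\beta_*\ge1/\delta>1.416$. The two bounds on $\beta_*$ give those on $\lambda_*$.

\smallskip\noindent{\it Proof of (a).} Expanding $\log\zeta_m$ about its maximum at $s=\sqrt{2m+1}=R+k+O(\epsilon(1+k^2))$ gives
\begin{equation}
\|\zeta_m-\varphi_k\|+\sup|\zeta_m-\varphi_k|\le C\epsilon(1+k^2)\qquad(|k|\le R^{1/3}),
\label{orbital}
\end{equation}
with uniformly Gaussian tails about that maximum. Here and below, functions are extended by zero to $y<-R$. Take a sum $\Phi$ with $n=1$ and wave numbers $jq$, $j\in\mathbb Z$. Replace each mode by $\zeta_me^{im\theta}$ with $m=\ell+j\lfloor qR\rfloor$. This trial state shows that
\begin{equation}
\min\E\le\tfrac12+T+\beta Q+o(1).
\label{trial}
\end{equation}
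A single mode gives $\min\E\le\frac12+\beta+o(1)$. The weight outside the LLL is at most $\langle K\rangle\le\eta\E$. The moments are bounded because $z^2/4\le K+1/2$ and $|y|\le|r-R|+|z|$. Evenness follows from Theorem 1.

\medskip
For (b) we need the lowest band of $h$ accurately, down to wave numbers of order $\epsilon$.

\medskip\noindent{\bf Lemma 2.} {\it Let $\tau(k)=k^2-2\beta[1-G(k)]$. As $w\to1$, $f-\varphi_0=O(\epsilon)$ both in norm and uniformly. There is a number $\alpha=O(\epsilon)$ such that, for $|k|\le R^{1/3}$,
\begin{equation}
|\tau_m-\tau(k)-\alpha k|\le C\epsilon^{1/3}k^2,\qquad \|g_m-f-\varphi_k+\varphi_0\|\le C\epsilon^{2/3}|k| .
\label{band}
\end{equation}
All other eigenvalues of $h$ are at least $cR^{2/3}$.}

\smallskip\noindent{\it Proof.} By (\ref{decay}), $\|K_\ell f\|=\eta\|Uf\|\le C\epsilon$. The gap of $K_\ell$ then gives $\|f-\zeta_\ell\|\le C\epsilon$. The kernel of $(K_\ell+2)^{-1}$ is dominated by the square-integrable kernel of $(-\partial_y^2-\partial_z^2+1/4)^{-1}$, so this bound also holds uniformly. With (\ref{orbital}) this proves the first statement, and it gives $\mu_\ell=\frac12+2\beta+O(\epsilon)$.

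Consider $K_m+tU$ for complex $k$ and $t$ in a small fixed neighbourhood of zero. Its lowest eigenvalue continues to a uniformly bounded analytic function $\Lambda(k,t)$. So does the eigenfunction, normalised by $\int g^2=1$. At $t=0$ we have $\Lambda=0$, $g=\zeta_m$ and $\partial_t\Lambda=\int U\zeta_m^2$. Therefore $\tau_m=\Lambda(k,\eta)/\eta=\int U\zeta_m^2+O(\epsilon)$ and $g_m=\zeta_m+O(\epsilon)$.

Now $\zeta_m\propto(s/R)^{kR}\zeta_\ell$, and $(s/R)^{kR}=\exp[ky+O(\epsilon y^2)]$ for $|y|\le R/2$. It follows that $\tau_m-\tau(k)$ and $g_m-\varphi_k$ are analytic and $O(\epsilon)$ in a fixed complex disc. At $k=0$ they equal $0$ and $f-\varphi_0$. Cauchy's estimates give (\ref{band}) on a fixed interval $|k|\le k_0$.

By the min-max principle, the second eigenvalue of every $h_m$ is at least $\eta^{-1}-\mu_\ell\ge cR$. For $k_0\le|k|\le R^{1/3}$ we have $\|h_m\zeta_m\|=\|U\zeta_m\|\le Ck^2$. Hence $\|g_m-\zeta_m\|\le C\epsilon k^2$, and
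\[
\tau_m=\langle\zeta_m,U\zeta_m\rangle+O(\epsilon k^4)=\tau(k)+O(\epsilon k^4).
\]
This gives (\ref{band}) in that range.

Finally let $|k|>R^{1/3}$. If $m<0$, then $K_m\ge1$ and we are done. Otherwise most of the weight of $\zeta_m$ lies in the set $I$ where $|r-R|\ge R^{1/3}/4$. Splitting any $v$ into a multiple of $\zeta_m$ and an orthogonal part $v_\perp$, we find
\[
\|v\|^2\le C\big(\|v\|_{L^2(I)}^2+\|v_\perp\|^2\big)\le CR^{-2/3}\big\langle v,[\eta^{-1}K_m+(r-R)^2]v\big\rangle .
\]
So $h_m\ge cR^{2/3}$. \hfill$\square$

\smallskip\noindent{\it Proof of (b).} For $\beta>1$ the band $\tau(k)$ is negative near $k=0$, so the quartic term in (\ref{split}) is essential. We compare (\ref{split}) with its channel analogue, making sure that every error is small relative to the deviation from the giant vortex.

Decompose $e^{-i\ell\theta}\Psi=\sum_{|k|\le R^{1/3}}a_ke^{ikx}g_m+\chi$ orthogonally. With these coefficients, for which $n\le1$, define
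\[
\Phi=\sum a_ke^{ikx}\varphi_k,\qquad u=\sum a_ke^{-k^2/4}e^{ikx},\qquad \Phi_\perp=\Phi-u\varphi_0,\qquad D=|\Phi|^2-\varphi_0^2 .
\]
Thus $u(x)$ is the transverse overlap of $\Phi$ with $\varphi_0$, and $\|\Phi_\perp\|^2\le T/2$. We measure the deviation by
\[
S=T+\|D\|^2+R^{2/3}\|\chi\|^2 .
\]

{\it The channel inequality.} Expanding $\|D\|^2$ and using (\ref{betastar}),
\[
X\equiv\sum\tau(k)|a_k|^2+\gamma\|D\|^2=T+\beta(Q-n^2)+\beta(n-1)^2\ge(1-\beta/\beta_*)T .
\]
Since $\tau(k)\ge-\beta k^2$, we also have $\gamma\|D\|^2\le X+\beta T$. As $\lambda<\lambda_*$, it follows that
\begin{equation}
X\ge c\,(T+\|D\|^2).
\label{coercive}
\end{equation}

{\it A bound on $A=1+\sup|\Phi|$.} Equation (\ref{split}) and $\tau_m\ge k^2/2-C$ give $T+R^{2/3}\|\chi\|^2\le C$. By Lemma 2, $\|e^{-i\ell\theta}\Psi-\Phi\|^2\le CR^{-2/3}$. The energy bound gives $\int(R/s)|\Psi|^4\dd x\,\dd y\,\dd z\le CR$. So the integral of $|\Phi|^2$ over any unit cube in $|y|\le R/2$ is at most $CR^{1/2}$. The function $\Phi$ is $e^{-y^2/2-z^2/4}$ times an entire function of $y+ix$. The mean value inequality thus gives $|\Phi|\le CR^{1/4}$ for $|y|\le R/4$. Elsewhere $\Phi$ is exponentially small. Hence $A\le CR^{1/4}$, and $|u|,|\Phi_\perp|\le CA$.

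{\it The quartic term.} The argument of (\ref{modulus}), applied to $\Phi$ and $\varphi_0$, gives
\begin{equation}
\big\||u|-1\big\|\le C\sqrt S,\qquad \big\||u|^2-1\big\|\le CA\sqrt S .
\label{umod}
\end{equation}
Put $\Psi_1=uf+\Phi_\perp$ and $\xi=e^{-i\ell\theta}\Psi-\Psi_1$. Then
\[
\xi=\chi+\sum a_ke^{ikx}\big[(g_m-f-\varphi_k+\varphi_0)+(1-e^{-k^2/4})(f-\varphi_0)\big],
\]
so $\|\xi\|\le CR^{-1/3}\sqrt S$ by Lemma 2. For $D_1=|\Psi_1|^2-f^2$ we have the identity
\[
D_1-D=(|u|^2-1)(f^2-\varphi_0^2)+2\,{\rm Re}(u^*\Phi_\perp)(f-\varphi_0),
\]
so $\|D_1-D\|\le C\epsilon A\sqrt S$. Since $D_1\ge-f^2$,
\[
(|\Psi|^2-f^2)^2\ge D_1^2-4|D_1||\Psi_1||\xi|-2f^2|\xi|^2 .
\]
The last two terms integrate to $O(AR^{-1/3}S)=o(S)$.

We keep only the region $|y|\le R^{1/2}$, where $R/s=1+o(1)$. The part of $\|D\|$ from outside it is $o(\sqrt S)$. Indeed $|D|\le\big||u|^2-1\big|\varphi_0^2+CA|\Phi_\perp|$, and both $\varphi_0$ and $(\varphi_k-e^{-k^2/4}\varphi_0)/k$ have exponentially small norms there. Altogether,
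\begin{equation}
\int(R/s)(|\Psi|^2-f^2)^2\dd\nu\ge\|D\|^2-o(S).
\label{quartic}
\end{equation}

{\it Conclusion.} The current of $u$ obeys $\big|J-\sum k|a_k|^2\big|\le T$. Inserting (\ref{band}), (\ref{coercive}) and (\ref{quartic}) into (\ref{split}), we obtain
\[
0\ge X+cR^{2/3}\|\chi\|^2-C\epsilon|J|-o(S)\ge cS-C\epsilon|J| .
\]
By (\ref{umod}), $\|u'\|^2\le T$ and $e^{-i\ell\theta}\Psi-uf=\Phi_\perp+\xi$, we have $\Sigma_\ell\le CS$. Lemma 1 now proves (b).

\smallskip\noindent{\it Proof of (c).} Here $\beta$ and $\gamma$ denote their limiting values. Since $\beta>\beta_*$, some sum with $n=1$ has $T+\beta Q<\beta$. By (\ref{trial}),
\begin{equation}
\limsup_{w\to1}\,\min\E<\tfrac12+\beta .
\label{strict}
\end{equation}
It suffices to show that every sequence of ground states with $w\to1$ has a subsequence on which (c) holds for some $c$ and $Y$. We average over translations, following the method of Ref.~\cite{SS}. Shift $e^{-i\ell\theta}\Psi$ by a uniformly random distance along the ring. This defines a random field that is stationary in $x$.

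Its local $L^2$ norms are bounded in mean square. Kato's inequality and interior elliptic estimates for Eq.~(\ref{EL}) bound its local $C^1$ norms in terms of these. A subsequence therefore converges in law, in the locally uniform topology, to a stationary field $\Phi$ on $\mathbb R^3$. Moreover
\[
\langle\Psi,K\Psi\rangle=\Big\|\Big(\partial_y+\frac{i\partial_\theta-1/2}{s}+\frac s2\Big)\Psi\Big\|^2+\Big\|\Big(\partial_z+\frac z2\Big)\Psi\Big\|^2\to0 .
\]
So $\partial_y+i\partial_x+y$ and $\partial_z+z/2$ annihilate $\Phi$. Almost surely, then, $\Phi=\mathcal F(y+ix)e^{-y^2/2-z^2/4}$ with $\mathcal F$ entire.

Let $\rho(x)=\int|\Phi|^2\dd y\,\dd z$. The moment bounds in (a) and the bound on the quartic energy prevent loss of mass in the limit. With Fatou's lemma and (\ref{strict}), the expectations therefore satisfy
\begin{equation}
\mathbb E\rho=1,\qquad \mathbb E\int(y^2|\Phi|^2+\gamma|\Phi|^4)\,\dd y\,\dd z<\tfrac12+\beta .
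\label{limit}
\end{equation}
In particular $\int\rho\,\dd x/(1+x^2)$ is almost surely finite. By the mean value inequality $|\Phi|$ grows at most linearly in $x$, so $\mathcal F$ has order at most two.

Suppose that almost surely $\mathcal F$ is either identically zero or free of zeros. In the second case, Hadamard's theorem makes $\log|\Phi|$ a quadratic polynomial. The centre of the Gaussian in $y$ and $\log\rho$ are then polynomials in $x$. By stationarity they are constant, so $|\Phi|$ does not depend on $x$. Since $\log|\mathcal F|$ is harmonic, it is affine in $y$, and $|\Phi|^2=\rho\varphi_k^2$ for some $k$. The energy in (\ref{limit}) is then at least $\mathbb E(\rho/2+\beta\rho^2)\ge\frac12+\beta$, a contradiction.

So with positive probability $\mathcal F$ has an isolated zero. Among the discs in the $(x,y)$ plane with rational centre and radius, there is then one, $\mathcal D$, with the following property. With some probability $p>0$, the field $\Phi$ is nonzero on $\partial\mathcal D\times[-Z,Z]$ and winds positively around it. This event is open in the locally uniform topology. It therefore holds for at least a fraction $p/2$ of the shifts of $\Psi$, far enough along the subsequence. The factor $e^{-i\ell\theta}$ does not change the winding. A maximal set of such shifts, separated by more than the diameter of $\mathcal D$, gives $cR$ disjoint tubes. \hfill$\square$

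\medskip
Theorems 2 and 3 together give an order of phases opposite to that of quartic traps. A sufficiently large shell with $\lambda>\lambda_*$ is a pure giant vortex at $\Omega=\frac14\lambda^{-1/3}\omega_r$, and vortex lines re-enter it at faster rotation. The analogy with quartic traps describes the poles, which the atoms leave. At the equator, Eq.~(\ref{square}) shows that faster rotation softens the radial confinement and tightens the axial one.

The parameters of Ref.~\cite{White} are $N=2\times10^5$, $a_s=98$ Bohr radii and $r_0=15\,\mu$m, which give $\lambda\approx69$. That condensate therefore has a diverging number of vortex lines as $\Omega\to\omega_r$. The computed channel phase diagram \cite{Matveenko} suggests four rows at this coupling, although we have not proved that.

The same condensate enters the LLL. At $w=0.999$ the leading term of the bound in (a) is about $3\%$, while $R\approx4\times10^3$ is still much smaller than $N$. By (c), the number of atoms per vortex is at most $N/cR$, which tends to zero. Mean-field theory should thus eventually give way to a correlated state, about which our theorems make no claim.

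In conclusion, a bubble condensate near the centrifugal limit is a mirror-symmetric ring in the lowest Landau level. It is exactly a giant vortex if $Na_s/r_0<\lambda_*$, and it carries a diverging number of vortex lines if $Na_s/r_0>\lambda_*$. In large shells above this threshold the pure giant vortex is an intermediate phase. The threshold is characterised exactly by Eq.~(\ref{betastar}), but we have only bounded its numerical value. We have also not quantified how large the shell must be in Theorem 2, or how close $\Omega$ must be to $\omega_r$ in Theorem 3. These questions, and the arrangement of the vortex lines within the ring, remain open.

\end{document}
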